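\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bp}{bp}

\title{Sharp asymptotics and improved bounds on $k$-neighborly families of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of standard boxes in $\mathbb{R}^d$ is $k$-neighborly if any two of its members meet in dimension at least $d-k$ and at most $d-1$. In 1997, Alon showed that the largest size $n(k,d)$ of such a family is $\Theta(d^k)$ for fixed $k$. We determine the leading constant:
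\[
n(k,d)=(1+o(1))\frac{2^{k-1}d^k}{k!}
\]
for every fixed $k$, and more generally for $k=o(d^{1/97})$. Thus the upper bound of Huang and Sudakov is asymptotically tight. This proves one conjecture of Alon, Grytczuk, Kisielewicz, and Przes\l awski and disproves another. We also determine $n(k,d)^{1/k}$ asymptotically whenever $k=o(d)$.

Furthermore, for all $k\le(2/3-\eps)d$ we improve the upper bound of Cheng, Wang, Xu, and Yip by a factor exponential in $d$, and for $k\ge(2-\sqrt2)d$ we determine $n(k,d)$ up to a factor $O(\sqrt d)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{standard box} in $\mathbb{R}^d$ is a product of $d$ closed intervals of positive length. For $1\le k\le d$, a family of standard boxes is \emph{$k$-neighborly} if $d-k\le\dim(K\cap K')\le d-1$ for all distinct members $K,K'$, and $n(k,d)$ denotes the largest size of such a family. Zaks~\cite{Zaks} deduced $n(1,d)=d+1$ from the Graham--Pollak theorem~\cite{GP}. More generally, let $\bp_k(G)$ be the least number of complete bipartite subgraphs (\emph{bicliques}) of a graph $G$ that cover each edge at least once and at most $k$ times. Alon~\cite{Alon} showed that $n(k,d)$ is the largest $n$ with $\bp_k(K_n)\le d$, and that $(d/k)^k\le n(k,d)\le\sum_{i=0}^k2^i\binom di$. Huang and Sudakov saved a factor of about two in the upper bound.

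\begin{theorem}[\cite{HS}]\label{thm:HS}
For $1\le k\le d$, we have $n(k,d)\le1+\sum_{i=1}^k2^{i-1}\binom di$.
\end{theorem}

The lower bound was improved by Alon, Grytczuk, Kisielewicz, and Przes\l awski.

\begin{theorem}[{\cite[Theorem 2]{AGKP}}]\label{thm:AGKP}
For fixed $k$ and $d\to\infty$, we have $n(k,d)\ge(1-o(1))d^k/k!$.
\end{theorem}

These two bounds differ by a factor of $2^{k-1}$. It was conjectured in~\cite{AGKP} that the limit $\gamma_k=\lim_{d\to\infty}n(k,d)/d^k$ exists, and also that
\begin{equation}\label{eq:pascal}
n(k,d)\le n(k-1,d-1)+n(k,d-1),
\end{equation}
which would force $\gamma_k=1/k!$; see also~\cite[Conjectures 1 and 2]{GKP2}. For $k=2$, Grytczuk, Kisielewicz, and Przes\l awski~\cite{GKP1} constructed families of an explicit size $b(d)=(\frac12+o(1))d^2$ and conjectured that $n(2,d)=b(d)$.

When $k$ is a large proportion of $d$, the known upper bounds come from Kleitman's diameter theorem~\cite{Kleitman}, which was first applied to this problem in~\cite{AGKP}. Let $B^{(d)}_{2t}$ be a Hamming ball of radius $t$ in $\{0,1\}^d$, and let $B^{(d)}_{2t+1}=\{0,1\}\times B^{(d-1)}_{2t}$. These sets show that $n(k,d)\ge|B_k^{(d)}|$. Cheng, Wang, Xu, and Yip proved the following upper bound; a bound of the same exponential order appears in~\cite[Section 2.7]{AGKP}.

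\begin{theorem}[{\cite[Theorem 1.4]{CWXY}}]\label{thm:CWXY}
For $1\le k\le d-1$, we have
\[
n(k,d)\le\sum_{j=0}^{\lfloor(d-k-2)/2\rfloor}\Big(\frac1{2^{j+1}}-\frac1{2^{d-k-j}}\Big)\big|B^{(d)}_{k+2j}\big|+
\begin{cases}
2^{(d+k)/2}&\text{if $d-k$ is even},\\
3\cdot2^{(d+k-3)/2}&\text{if $d-k$ is odd}.
\end{cases}
\]
\end{theorem}

The asymptotics of $n(k,d)$ for fixed $d-k$ were subsequently found in~\cite{GKP2}. Our main result gives the asymptotics for fixed $k$, with an error term that is uniform in both parameters.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $1\le k\le d$,
\[
e^{-Ck(k/d)^{1/96}}\cdot\frac{2^{k-1}d^k}{k!}\le n(k,d)\le\Big(1+\frac{2k}d\Big)\frac{2^{k-1}d^k}{k!}.
\]
\end{theorem}

The upper bound is a consequence of Theorem~\ref{thm:HS}. The new part is the lower bound, which comes from an explicit construction.

\begin{cor}\label{cor:main}
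The following statements hold.
\begin{enumerate}
\item[\textup{(i)}] If $k=o(d^{1/97})$, then $n(k,d)=(1+o(1))2^{k-1}d^k/k!$. In particular, $\gamma_k$ exists and equals $2^{k-1}/k!$ for every $k$.
\item[\textup{(ii)}] If $k=o(\log n)$, then $\bp_k(K_n)=(1+o(1))\big(k!\,n/2^{k-1}\big)^{1/k}$. In particular, $\bp_2(K_n)=(1+o(1))\sqrt n$.
\item[\textup{(iii)}] For each $k\ge2$, inequality~\eqref{eq:pascal} fails for infinitely many $d$. Moreover, $n(2,d)>b(d)$ for all large $d$.
\end{enumerate}
\end{cor}

Our second result is aimed at the range where $k$ is proportional to $d$.

\begin{theorem}\label{thm:main2}
Let $1\le k\le d$. For every real $\mu$ with $1\le\mu\le1+\sqrt2$, we have
\begin{equation}\label{eq:upper1}
n(k,d)\le\mu^{k/2}\Big(1+\frac1\mu\Big)^d.
\end{equation}
In particular, $n(k,d)\le2^{d/2}(1+\sqrt2)^{k/2}$. We also have
\begin{equation}\label{eq:upper2}
n(k,d)\le2^{\sqrt{2kd}}.
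\end{equation}
\end{theorem}

For every fixed $\eps>0$ and all $k\le(2/3-\eps)d$, this improves Theorem~\ref{thm:CWXY} by a factor exponential in $d$. For $k\ge2d/3$ no such improvement is possible; see Section~\ref{sec:comparison}. Taking $\mu=(2d-k)/k$ in~\eqref{eq:upper1}, and estimating $|B_k^{(d)}|\ge\binom d{\lfloor k/2\rfloor}$ by Stirling's formula, we obtain the following. Here $H$ is the binary entropy function.

\begin{cor}\label{cor:ball}
If $(2-\sqrt2)d\le k\le d$, then $|B_k^{(d)}|\le n(k,d)\le2^{dH(k/(2d))}=O(\sqrt d)\cdot|B_k^{(d)}|$.
\end{cor}

Table~\ref{tab:rates} compares the exponents of the upper bounds. Theorem~\ref{thm:main2} is also effective for small parameters. For example, it gives $n(2,10)\le77$, $n(3,17)\le1097$ and $n(4,20)\le5968$, where the bounds in~\cite{CWXY} are $95$, $2365$ and $12834$.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
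$k/d$&Theorem~\ref{thm:HS}~\cite{HS}&Theorem~\ref{thm:CWXY}~\cite{CWXY}&Theorem~\ref{thm:main2}\\ \hline
0.05&0.336&0.610&0.316\\ \hline
0.1&0.569&0.635&0.447\\ \hline
0.2&0.922&0.685&0.627\\ \hline
0.4&$>1$&0.785&0.754\\ \hline
0.5&$>1$&0.835&0.818\\ \hline
0.6&$>1$&0.885&\textbf{0.881}\\ \hline
\end{tabular}
\caption{Upper bounds on $\frac1d\log_2n(k,d)$ as $d\to\infty$, to three decimals (the bold one is tight)}
\label{tab:rates}
\end{table}

\noindent\textbf{Notations.}
We write $[n]=\{1,\dots,n\}$. All graphs are simple, and $G(a,b)$ equals $1$ if $ab$ is an edge of $G$ and $0$ otherwise. For disjoint sets $A$ and $B$, possibly empty, $(A,B)$ is the biclique with sides $A$ and $B$. We abbreviate $\bp_1$ to $\bp$. For a function $f$ on a finite set $U$, we put $f(U)=\sum_{\bu\in U}f(\bu)$.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} recalls the formulation of the problem in terms of vectors, together with the tools we need. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:main2} is proved in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} describes what remains open.

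\section{Preliminaries}\label{sec:prelim}

For $\bu,\bv\in\{0,1,*\}^d$, let $d_H(\bu,\bv)$ be the number of coordinates $i$ with $\{u_i,v_i\}=\{0,1\}$. The symbol $*$ is called a \emph{joker}. We call a set $U\subseteq\{0,1,*\}^d$ \emph{separated} if $d_H(\bu,\bv)\ge1$ for all distinct $\bu,\bv\in U$. Filling in the jokers of a vector in all possible ways gives a subcube of $\{0,1\}^d$, and $U$ is separated exactly when its subcubes are pairwise disjoint.

\begin{prop}[\cite{Alon,AGKP}]\label{prop:vectors}
The number $n(k,d)$ is the largest size of a separated set $U\subseteq\{0,1,*\}^d$ with $d_H(\bu,\bv)\le k$ for all $\bu,\bv\in U$.
\end{prop}

Appending jokers shows that $n(k,d)$ is nondecreasing in $d$. Concatenating vectors shows, as in~\cite{AGKP}, that
\begin{equation}\label{eq:product}
n(k_1+k_2,d_1+d_2)\ge n(k_1,d_1)\,n(k_2,d_2).
\end{equation}

If $\Gamma$ is a graph with $\bp(\Gamma)\le M$, then there is a map $\psi:V(\Gamma)\to\{0,1,*\}^M$ such that
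\begin{equation}\label{eq:address}
d_H(\psi(v),\psi(v'))=\Gamma(v,v')\quad\text{for all }v,v'\in V(\Gamma).
\end{equation}
Indeed, use one coordinate for each biclique, with $0$ on one side, $1$ on the other side, and $*$ elsewhere. We also need the addressing of Johnson graphs found by Alon, Cioab\u{a}, Gilbert, Koolen, and McKay.

\begin{theorem}[\cite{ACGKM}]\label{thm:Johnson}
For $1\le k\le m$, one can assign to each $k$-subset $S$ of $[m]$ a vector $\boldsymbol{w}_S\in\{0,1,*\}^{k(m-k)}$ so that $d_H(\boldsymbol{w}_S,\boldsymbol{w}_{S'})=|S\setminus S'|$ for all $S,S'$.
\end{theorem}

Finally, we say that a list $A_1,\dots,A_p$ of subsets of $V(G)$ \emph{supports} the graph $G$ if there are sets $B_j\subseteq V(G)\setminus A_j$ such that the bicliques $(A_j,B_j)$, $j\in[p]$, partition the edges of $G$. Since $B_j$ may be empty, any extension of such a list also supports $G$.

\begin{prop}\label{prop:fibres}
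Let $\varphi:V\to Y$ be a map between finite sets, and let $F$ be a graph on $Y$. Then the graph $G$ on $V$ given by $G(v,v')=F(\varphi(v),\varphi(v'))$ is supported by the $|Y|$ fibres of $\varphi$. In particular, $\bp(G)\le|Y|$.
\end{prop}

\begin{proof}
Order $Y$, and pair the fibre of each $y$ with the union of the fibres of the later neighbors of $y$ in $F$.
\end{proof}

\section{Sharp asymptotics of $n(k,d)$}\label{sec:lower}

The proof of Theorem~\ref{thm:AGKP} in~\cite{AGKP} divides the coordinates into blocks of length about $L$ and places $L^k$ vectors on each $k$-set of blocks. We keep this framework, but place $2^{k-1}L^k$ vectors on each $k$-set. The graph that makes this possible is provided by the next proposition.

\begin{prop}\label{prop:graph}
Let $s$ be a positive integer and let $L=s^{95}$. There is a graph $\Gamma$ with $\bp(\Gamma)\le(1+583/s)L$ that has the following property. For every $k\ge1$ there is a set $\mathcal D\subseteq V(\Gamma)^k$ of size $2^{k-1}L^k$ such that any two distinct tuples in $\mathcal D$ have adjacent entries in some position.
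\end{prop}

We first solve a relaxed problem, in which graphs may be subtracted as well as added. We then show that subtraction can be eliminated at a negligible cost.

\subsection{A construction with signs}

\begin{lemma}\label{lem:signed}
Let $s$ be a positive integer and let $q=s^4$. There are a set $T$ with $|T|\le3q^2$ and graphs $G_1,\dots,G_5$ on $T$, all supported by a single list of at most $q+6s^3$ sets, such that
\[
W=G_1-G_2+G_3+G_4+G_5
\]
has the following property. For every $k\ge1$ there is a set $\mathcal C\subseteq T^k$ of size $2^{k-1}q^k$ such that any two distinct tuples $(a_1,\dots,a_k)$ and $(b_1,\dots,b_k)$ in $\mathcal C$ satisfy $W(a_i,b_i)=1$ for some $i$.
\end{lemma}

\begin{proof}
Let $\Omega=[s^2]\times[s^2]\times[s^3]\times[s]$, so that $|\Omega|=q^2$. For $\omega,\omega'\in\Omega$, let $\delta_i(\omega,\omega')$ be the indicator of $\omega_i\ne\omega_i'$, and let $\delta_{ij}(\omega,\omega')$ be the indicator of $(\omega_i,\omega_j)\ne(\omega_i',\omega_j')$. We regard these functions as graphs on $\Omega$, and we put
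\[
W_1=\delta_{14}+\delta_{24}-\delta_{34},\qquad W_2=\delta_1+\delta_2+\delta_3-\delta_{12}.
\]

\begin{claim}\label{claim:pair}
If $\omega\ne\omega'$, then $W_1(\omega,\omega')=1$ or $W_2(\omega,\omega')=1$.
\end{claim}

\begin{poc}
If $\delta_4=1$, then $W_1=1$. Suppose that $\delta_4=0$. Then $W_1=\delta_1+\delta_2-\delta_3$ and $W_2=\delta_3+\delta_1\delta_2$. If $\delta_3=0$, then $\delta_1+\delta_2$ equals $1$ or $2$, which gives $W_1=1$ or $W_2=1$, respectively. If $\delta_3=1$, then $W_1=1$ when $\delta_1=\delta_2=1$, and $W_2=1$ otherwise.
\end{poc}

Let $T$ be the disjoint union of $T_0=[q]$ and two copies $T_1,T_2$ of $\Omega$. Identify each of $[s^3]\times[s]$ and $[s^2]\times[s^2]$ with $[q]$. Define $\varphi:T\to[q]$ to be the identity on $T_0$, the map $\omega\mapsto(\omega_3,\omega_4)$ on $T_1$, and the map $\omega\mapsto(\omega_1,\omega_2)$ on $T_2$. The five graphs are as follows.
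\begin{itemize}
\item $G_1$ consists of the edges $ab$ with $\varphi(a)<\varphi(b)$ and $a\in T_0$.
\item $G_2$ consists of the edges $ab$ with $\varphi(a)<\varphi(b)$ and $b\notin T_0$.
\item $G_3$ consists of the graph $\delta_{14}$ on $T_1$ and the graph $\delta_1$ on $T_2$.
\item $G_4$ consists of the graph $\delta_{24}$ on $T_1$ and the graph $\delta_2$ on $T_2$.
\item $G_5$ consists of the graph $\delta_3$ on $T_2$ and the biclique $(T_0,T_1\cup T_2)$.
\end{itemize}
The $q$ fibres $\varphi^{-1}(j)$ support both $G_1$ and $G_2$. The opposite sides are $\{a\in T_0:\varphi(a)<j\}$ for $G_1$, and $\{b\notin T_0:\varphi(b)>j\}$ for $G_2$. By Proposition~\ref{prop:fibres}, the graphs $G_3$, $G_4$ and $G_5$ are supported by lists of $s^3+s^2$, $s^3+s^2$ and $s^3+1$ sets, respectively. Joining the four lists gives at most $q+6s^3$ sets.

If $\varphi(a)=\varphi(b)$, then $(G_1-G_2)(a,b)=0$. Otherwise $(G_1-G_2)(a,b)$ equals $1$, $0$ or $-1$, according as two, one or none of $a,b$ lie in $T_0$. Adding $G_3+G_4+G_5$, we find that
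\begin{equation}\label{eq:W}
W(a,b)=1\ \text{ if $a\in T_0$ and $b\in T\setminus\{a\}$},\qquad W=W_1\ \text{ on }T_1,\qquad W=W_2\ \text{ on }T_2.
\end{equation}

For each set $E\subseteq[k]$ of even size, fix a partition of $E$ into pairs. Let $\mathcal C_E$ consist of the tuples $(a_1,\dots,a_k)$ obtained as follows. For each $i\notin E$, choose $a_i\in T_0$. For each pair $i<j$ of the partition, choose $\omega\in\Omega$, and let $a_i$ and $a_j$ be its copies in $T_1$ and $T_2$, respectively. Then $|\mathcal C_E|=q^k$, so the disjoint union $\mathcal C$ of the sets $\mathcal C_E$ has size $2^{k-1}q^k$.

Consider two distinct tuples in $\mathcal C$. Suppose that they come from different sets $E$, or that they come from the same $E$ and differ outside $E$. Then in some position their entries are distinct and at least one of these lies in $T_0$, so $W=1$ there by~\eqref{eq:W}. In the remaining case they use different elements of $\Omega$ on some pair $i<j$. Then $W=1$ in position $i$ or $j$, by~\eqref{eq:W} and Claim~\ref{claim:pair}.
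\end{proof}

\subsection{Removing the signs}

We replace each element of $T$ by a copy of a grid, and let adjacency depend on the set of coordinates in which two grid points differ. A condition that ignores one coordinate is then cheap to express by bicliques. This device is taken from the counterexample of Huang and Sudakov~\cite{HS} to the Alon--Saks--Seymour conjecture, which builds on work of Razborov~\cite{Razborov}. We use it to encode a sign as the parity of a set of coordinates.

\begin{lemma}\label{lem:remove}
Let $G_1,\dots,G_r$ be graphs on a finite set $T$, all supported by a list $A_1,\dots,A_p$. Let $W=\sum_{\ell=1}^r\eps_\ell G_\ell$, where $\eps_\ell\in\{-1,1\}$. For every positive integer $N$ there is a graph $\Gamma$ on $T\times X$, where $X=[N]^{r+2}$, such that
\begin{enumerate}
\item[\textup{(a)}] $\{a\}\times X$ is a clique for every $a\in T$;
\item[\textup{(b)}] all edges between $\{a\}\times X$ and $\{b\}\times X$ are present whenever $W(a,b)=1$;
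\item[\textup{(c)}] $\bp(\Gamma)\le(p+1)N^{r+2}+2^{r+1}|T|^2N^{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Index the coordinates of $X$ by $I=\{0,1,\dots,r+1\}$, and let $\Delta(\bx,\by)$ be the set of coordinates in which $\bx$ and $\by$ differ. We call $\Delta(\bx,\by)$ the \emph{pattern} of the pair of vertices $(a,\bx),(b,\by)$. Put $\eps_{r+1}=-1$, and for $\ell\in[r+1]$ let
\[
\pi_\ell=\begin{cases}\{\ell\}&\text{if }\eps_\ell=-1,\\ \{0,\ell\}&\text{if }\eps_\ell=1.\end{cases}
\]
These $r+1$ sets are distinct. A \emph{domino} is a pair $\{\sigma,\sigma\cup\{i\}\}$ with $\sigma\subseteq I$ and $i\in I\setminus\sigma$.

\begin{claim}\label{claim:domino}
If $\Lambda\subseteq[r+1]$ and $\sum_{\ell\in\Lambda}\eps_\ell=0$, then $2^I\setminus\{\pi_\ell:\ell\in\Lambda\}$ can be partitioned into dominoes.
\end{claim}

\begin{poc}
Start with the partition of $2^I$ into the dominoes $\{\tau,\tau\cup\{0\}\}$, where $\tau\subseteq[r+1]$. Split $\Lambda$ into pairs $\{\ell,\ell'\}$ with $\eps_\ell=-1$ and $\eps_{\ell'}=1$. For each pair, replace the three dominoes given by $\tau=\{\ell\},\{\ell'\},\{\ell,\ell'\}$ with the two dominoes
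\[
\big\{\{0,\ell\},\{0,\ell,\ell'\}\big\}\quad\text{and}\quad\big\{\{\ell'\},\{\ell,\ell'\}\big\}.
\]
This uncovers exactly the sets $\{\ell\}=\pi_\ell$ and $\{0,\ell'\}=\pi_{\ell'}$. Different pairs involve different dominoes, so all the replacements can be made simultaneously.
\end{poc}

We construct edge-disjoint bicliques on $T\times X$ in four steps, and let $\Gamma$ be their union.

\medskip\noindent\textbf{Step 1.}
For $\ell\in[r]$, let the bicliques $(A_j,B_{j,\ell})$, $j\in[p]$, partition the edges of $G_\ell$. For each $j\in[p]$ and $\bz\in X$, take the biclique
\[
\Big(A_j\times\{\bz\},\ \bigcup_{\ell=1}^rB_{j,\ell}\times\{\by\in X:\Delta(\bz,\by)=\pi_\ell\}\Big).
\]
Its sides are disjoint because $A_j\cap B_{j,\ell}=\emptyset$. These $pN^{r+2}$ bicliques cover only pairs with pattern in $\{\pi_1,\dots,\pi_r\}$. A pair $(a,\bx),(b,\by)$ with pattern $\pi_\ell$, where $\ell\in[r]$, is covered exactly
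\[
|\{j:a\in A_j,\ b\in B_{j,\ell}\}|+|\{j:b\in A_j,\ a\in B_{j,\ell}\}|=G_\ell(a,b)
\]
times. In particular, no pair with $a=b$ is covered.

\medskip\noindent\textbf{Step 2.}
Partition the set of all pairs with pattern $\pi_{r+1}=\{r+1\}$ into at most $N^{r+2}$ bicliques. This is possible by Proposition~\ref{prop:fibres}, applied to the projection $T\times X\to X$.

\medskip\noindent\textbf{Step 3.}
For each $a\in T$, the pairs inside $\{a\}\times X$ that are still uncovered are those that differ in at least one of the coordinates $0,\dots,r$. Using Proposition~\ref{prop:fibres}, partition them into at most $N^{r+1}$ bicliques. This gives (a).

\medskip\noindent\textbf{Step 4.}
Consider each unordered pair $\{a,b\}$ with $W(a,b)=1$; note that $a\ne b$. Let
\[
\Lambda=\{\ell\in[r]:G_\ell(a,b)=1\}\cup\{r+1\}.
\]
The pairs between $\{a\}\times X$ and $\{b\}\times X$ covered so far are exactly those with pattern in $\{\pi_\ell:\ell\in\Lambda\}$. Since $\sum_{\ell\in\Lambda}\eps_\ell=W(a,b)-1=0$, Claim~\ref{claim:domino} partitions the remaining patterns into at most $2^{r+1}$ dominoes.

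Let $\{\sigma,\sigma\cup\{i\}\}$ be one of them, and write $\bx^-$ for $\bx$ with coordinate $i$ deleted. The pattern of $(a,\bx),(b,\by)$ belongs to this domino if and only if $\Delta(\bx^-,\by^-)=\sigma$. Such pairs are therefore partitioned by the $N^{r+1}$ bicliques
\[
\big(\{(a,\bx):\bx^-=\bz\},\ \{(b,\by):\Delta(\bz,\by^-)=\sigma\}\big),\qquad\bz\in[N]^{I\setminus\{i\}}.
\]
Taking these bicliques for all the dominoes gives (b).

\medskip
No pair has been covered twice. Steps 1 and 2 use at most $(p+1)N^{r+2}$ bicliques, and Steps 3 and 4 use at most $\big(|T|+2^{r+1}\binom{|T|}2\big)N^{r+1}\le2^{r+1}|T|^2N^{r+1}$. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Apply Lemma~\ref{lem:remove} to the graphs of Lemma~\ref{lem:signed}, with $r=5$ and $N=s^{13}$. Then $q|X|=s^4\cdot s^{91}=L$, and
\[
\bp(\Gamma)\le(s^4+7s^3)s^{91}+64\cdot9s^{16}\cdot s^{78}=s^{95}+583s^{94}.
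\]
Let $\mathcal D$ consist of all tuples $((a_1,\bx_1),\dots,(a_k,\bx_k))$ with $(a_1,\dots,a_k)\in\mathcal C$ and $\bx_1,\dots,\bx_k\in X$. Its size is $2^{k-1}q^k|X|^k=2^{k-1}L^k$. Two distinct tuples in $\mathcal D$ have adjacent entries in some position: this follows from (b) if they come from different members of $\mathcal C$, and from (a) otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We now assemble the blocks as in~\cite[Theorem 2]{AGKP}. In place of the prefix of length $\binom mk-1$ used there, we take the one from Theorem~\ref{thm:Johnson}, which allows $k$ to grow polynomially with $d$.

\begin{lemma}\label{lem:blocks}
Let $s,k,d$ be positive integers with $s>586$ and $d\ge ks^{96}$, and suppose that $k\le2s^2$. Then
\[
n(k,d)\ge\Big(1-\frac{586}s\Big)^k\frac{2^{k-1}d^k}{k!}.
\]
\end{lemma}

\begin{proof}
Take $L$, $\Gamma$ and $\mathcal D$ from Proposition~\ref{prop:graph}. Put $M=(1+583/s)L$, and let $\psi$ be as in~\eqref{eq:address}. Set $m=\lfloor d/(M+k)\rfloor$. Since $M+k\le(1+585/s)L$ and $kL\le d/s$, we have
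\begin{equation}\label{eq:m}
(m-k+1)L\ge\frac d{1+585/s}-\frac ds\ge\Big(1-\frac{586}s\Big)d>0.
\end{equation}
In particular, $m\ge k$.

Our vectors consist of a prefix of length $k(m-k)$ followed by $m$ blocks of length $M$, so their length is at most $d$. We form one vector for each $S=\{i_1<\dots<i_k\}\subseteq[m]$ and each $(v_1,\dots,v_k)\in\mathcal D$. Its prefix is the vector $\boldsymbol w_S$ of Theorem~\ref{thm:Johnson}, its block number $i_t$ is $\psi(v_t)$ for each $t\in[k]$, and its other blocks consist of jokers.

By~\eqref{eq:address}, each block contributes at most $1$ to the distance between two of these vectors. Two vectors with the same $S$ and different tuples are therefore at distance at most $k$, and their distance is at least $1$ by the property of $\mathcal D$. For two vectors with $S\ne S'$, the prefix contributes $|S\setminus S'|\ge1$ and the blocks contribute at most $|S\cap S'|$, so the distance again lies in $[k]$. Proposition~\ref{prop:vectors} gives
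\[
n(k,d)\ge\binom mk2^{k-1}L^k\ge\frac{2^{k-1}}{k!}\big((m-k+1)L\big)^k,
\]
and the lemma follows from~\eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, let $t_i=2^{i-1}d^i/i!$. Then $t_{i-1}/t_i\le k/(2d)\le1/2$ for $i\in[k]$, so Theorem~\ref{thm:HS} gives
\[
n(k,d)\le t_k+2\sum_{i=0}^{k-1}t_i\le\Big(1+\frac{2k}d\Big)t_k.
\]

For the lower bound, put $R=d/k$ and $s=\lfloor R^{1/96}\rfloor$. Note that $t_k\le(2eR)^k$. If $s<1176$, then $R$ is bounded, and the claimed lower bound is at most $1$ once $C$ is large enough. So assume that $s\ge1176$. Then $1-588/s\ge e^{-1176/s}$ and $s\ge R^{1/96}/2$, so it suffices to prove that
\begin{equation}\label{eq:goal}
n(k,d)\ge(1-588/s)^k\,t_k.
\end{equation}

If $k\le2s^2$, this follows from Lemma~\ref{lem:blocks}. Otherwise, write $k$ as a sum of integers $h$ with $s^2\le h\le2s^2$. For each such $h$ we have $h!\le e\sqrt h\,(h/e)^h$ and $2e\sqrt h\le8s\le e^{h/s}$. Moreover, $\lfloor R\rfloor\ge s^{96}$ and $\lfloor R\rfloor\ge(1-1/s)R$. Hence Lemma~\ref{lem:blocks} yields
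\[
n(h,h\lfloor R\rfloor)\ge\Big(1-\frac{586}s\Big)^h\frac{(2e\lfloor R\rfloor)^h}{2e\sqrt h}\ge\Big(1-\frac{588}s\Big)^h(2eR)^h.
\]
We multiply these inequalities using~\eqref{eq:product}. As $k\lfloor R\rfloor\le d$ and $(2eR)^k\ge t_k$, we obtain~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) holds because $k(k/d)^{1/96}=(k^{97}/d)^{1/96}$.

For (ii), let $d_0=(k!\,n/2^{k-1})^{1/k}$. Then $d_0/k\ge n^{1/k}/(2e)\to\infty$. For fixed $\eps\in(0,1)$ and $d=\lfloor(1\pm\eps)d_0\rfloor$, Theorem~\ref{thm:main} gives $n(k,d)^{1/k}=(1\pm\eps+o(1))n^{1/k}$. Thus $\bp_k(K_n)$ lies between $(1-\eps)d_0$ and $(1+\eps)d_0$ for large $n$.

For (iii), fix $k\ge2$ and suppose that~\eqref{eq:pascal} holds for all large $d$. Summing it and applying (i) with $k-1$, we get
\[
n(k,d)\le O(1)+\sum_{j=k}^{d-1}n(k-1,j)=(1+o(1))\frac{2^{k-2}d^k}{k!},
\]
which contradicts (i). Finally, (i) shows that $n(2,d)/b(d)\to2$.
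\end{proof}

\section{Improved upper bounds on $n(k,d)$}\label{sec:upper}

We derive~\eqref{eq:upper1} from a weighted inequality for two families. The proof is an induction on the number of coordinates, in the manner familiar from concentration inequalities on product spaces~\cite{Talagrand}. The next lemma handles a single coordinate.

\begin{lemma}\label{lem:local}
Let $1\le\mu\le1+\sqrt2$. Suppose that $a_0,a_1,a_*,b_0,b_1,b_*\ge0$ satisfy
\[
(a_i+a_*)(b_j+b_*)\le1\quad\text{and}\quad(\mu a_i+a_*)(\mu b_{1-i}+b_*)\le\mu
\]
for all $i,j\in\{0,1\}$. Then $(a_0+a_1+a_*)(b_0+b_1+b_*)\le(1+1/\mu)^2$.
\end{lemma}

\begin{proof}
Let $A=a_0+a_1+a_*$ and $B=b_0+b_1+b_*$. We may assume that $A,B>0$. Put
\[
x=\mu\max\{a_0,a_1\}+a_*,\qquad y=\mu\min\{a_0,a_1\}+a_*,\qquad z=\max\{a_0,a_1\}+a_*,
\]
and define $x',y',z'$ in the same way from $b_0,b_1,b_*$. Then
\begin{equation}\label{eq:system}
\begin{gathered}
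y\le x,\qquad z\le x\le\mu z,\qquad y'\le x',\qquad z'\le x'\le\mu z',\\
zz'\le1,\qquad xy'\le\mu,\qquad yx'\le\mu.
\end{gathered}
\end{equation}

\noindent\textbf{Case 1.} Suppose that $\mu\le2$. Then $A\le(x+y)/\mu$ and $B\le(x'+y')/\mu$. By~\eqref{eq:system}, we have $yy'\le xx'\le\mu^2$ and $xx'yy'\le\mu^2$. Expanding $(\mu^2-xx')(\mu^2-yy')\ge0$ then gives $xx'+yy'\le\mu^2+1$. Hence $\mu^2AB\le\mu^2+1+2\mu$, as required.

\medskip
\noindent\textbf{Case 2.} Suppose that $\mu>2$. The linear form
\[
F(x,y,z)=\frac{x}{\mu(\mu-1)}+\frac y\mu+\frac{\mu-2}{\mu-1}\,z
\]
has positive coefficients with sum $1$, and $A=F(x,y,z)$, $B=F(x',y',z')$. We show that $P=F(x,y,z)F(x',y',z')$ is at most $(1+1/\mu)^2$ for any six positive numbers satisfying~\eqref{eq:system}. This suffices, since if $y$ or $y'$ is zero we may increase it slightly.

First assume that all six numbers are integer powers of $\mu$, so that $x\in\{z,\mu z\}$. We have $F(x,y,z)\le z+y/\mu\le2z$, and if $x=z$, then $F(x,y,z)\le z$. The same holds for the primed variables. There are three possibilities.
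\begin{itemize}
\item If $zz'\le1/\mu$, then $P\le4/\mu\le(1+1/\mu)^2$.
\item If $zz'=1$, and $x=z$ or $x'=z'$, then $P\le2\le(1+1/\mu)^2$, because $\mu\le1+\sqrt2$.
\item If $zz'=1$, $x=\mu z$ and $x'=\mu z'$, then $y\le\mu/x'=z$, and similarly $y'\le z'$. Hence $P\le(1+1/\mu)^2$.
\end{itemize}

In general, choose $\theta\in[0,1)$ uniformly at random. Replace each unprimed number $\mu^t$ by $\mu^{\lfloor t+\theta\rfloor}$, and each primed number $\mu^{t'}$ by $\mu^{\lceil t'-\theta\rceil}$. Both roundings of the exponents are monotone and commute with adding integers. Moreover, if $t+t'\le c$ for an integer $c$, then $\lceil t'-\theta\rceil\le c-\lfloor t+\theta\rfloor$. So the rounded numbers satisfy~\eqref{eq:system}, and their value of $P$ is at most $(1+1/\mu)^2$.

Each rounded exponent has the original exponent as its mean. Since $P$ is a polynomial with nonnegative coefficients, it is a convex function of the six exponents. Jensen's inequality completes the proof.
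\end{proof}

\begin{prop}\label{prop:weighted}
Let $1\le\mu\le1+\sqrt2$, and let $U,V\subseteq\{0,1,*\}^d$ be separated sets. Suppose that $f:U\to[0,\infty)$ and $g:V\to[0,\infty)$ satisfy
\begin{equation}\label{eq:weights}
f(\bu)\,g(\bv)\,\mu^{d_H(\bu,\bv)}\le1\quad\text{for all }\bu\in U,\ \bv\in V.
\end{equation}
Then $f(U)g(V)\le(1+1/\mu)^{2d}$.
\end{prop}

\begin{proof}
For $d=0$ we have $|U|,|V|\le1$, and the statement is clear. Let $d\ge1$ and $K=(1+1/\mu)^{2d-2}$. Split $U=U_0\cup U_1\cup U_*$ and $V=V_0\cup V_1\cup V_*$ according to the last coordinate. For $i\in\{0,1\}$, deleting this coordinate does not change any distance inside $U_i\cup U_*$, so it maps this set injectively onto a separated set. The same is true for $V_j\cup V_*$ with $j\in\{0,1\}$. As deletion never increases a distance, the induction hypothesis gives
\[
\big(f(U_i)+f(U_*)\big)\big(g(V_j)+g(V_*)\big)\le K.
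\]

Now take $j=1-i$, multiply $f$ by $\mu$ on $U_i$, and divide $g$ by $\mu$ on $V_*$. On $(U_i\cup U_*)\times(V_{1-i}\cup V_*)$, the product $f(\bu)g(\bv)$ can increase only when $\bu\in U_i$ and $\bv\in V_{1-i}$. For such a pair it is multiplied by $\mu$, while deleting the last coordinate lowers the distance by $1$. So~\eqref{eq:weights} holds for the new weights on the shortened vectors, and induction gives
\[
\big(\mu f(U_i)+f(U_*)\big)\big(\mu g(V_{1-i})+g(V_*)\big)\le\mu K.
\]
It remains to apply Lemma~\ref{lem:local} with $a_c=f(U_c)/K$ and $b_c=g(V_c)$ for $c\in\{0,1,*\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $U$ be a set as in Proposition~\ref{prop:vectors}. Proposition~\ref{prop:weighted}, with $V=U$ and $f=g=\mu^{-k/2}$, gives~\eqref{eq:upper1}.

For~\eqref{eq:upper2}, we combine an average distance count with the standard entropy form of the argument of Hansel and of Katona and Szemer\'edi (see~\cite{Pippenger}). We may discard any coordinate in which all vectors have a joker. Let $a_i$ and $b_i$ be the proportions of vectors in $U$ whose $i$-th coordinate is $1$ and $0$, respectively. The expected distance between two independent uniformly random members of $U$ is $\sum_i2a_ib_i$, so $\sum_ia_ib_i\le k/2$.

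Choose a random point of $\{0,1\}^d$ with independent coordinates, the $i$-th being $1$ with probability $p_i=a_i/(a_i+b_i)$. Let $\nu(\bu)>0$ be the probability that it lies in the subcube of $\bu\in U$. These subcubes are disjoint, so $\nu(U)\le1$. By concavity of the logarithm,
\[
\log_2|U|\le\frac1{|U|}\sum_{\bu\in U}\log_2\frac1{\nu(\bu)}=\sum_{i=1}^d(a_i+b_i)H(p_i).
\]
The known inequality $H(p)\le2\sqrt{p(1-p)}$ (see~\cite{Topsoe}) and the Cauchy--Schwarz inequality now give
\[
\log_2|U|\le2\sum_{i=1}^d\sqrt{a_ib_i}\le2\sqrt{dk/2}=\sqrt{2kd}.\qedhere
\]
\end{proof}

\subsection{Comparison between Theorem~\ref{thm:main2} and known results}\label{sec:comparison}

Write $\Phi(\mu)=\mu^{k/2}(1+1/\mu)^d$, and let $Q$ denote the bound in Theorem~\ref{thm:CWXY}.

Suppose first that $k\le(2/3-\eps)d$ and that $d$ is large. The term of $Q$ with $j=\lfloor d/3\rfloor-\lfloor k/2\rfloor$ shows that
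\[
Q\ge2^{-j-2}\binom d{\lfloor d/3\rfloor}\ge\frac c{\sqrt d}\,2^{k/2}\Big(\frac32\Big)^d=\frac c{\sqrt d}\,\Phi(2)
\]
for an absolute constant $c>0$. For $\mu\ge2$ we have
\[
\frac{\Phi(\mu)}{\Phi(2)}\le\left[\Big(\frac\mu2\Big)^{1/3-\eps/2}\cdot\frac23\Big(1+\frac1\mu\Big)\right]^d.
\]
At $\mu=2$, the expression in brackets has value $1$ and derivative $-\eps/4$. It is therefore less than $1$ for some $\mu\in(2,1+\sqrt2]$ depending only on $\eps$. For this $\mu$, the bound~\eqref{eq:upper1} is smaller than $Q$ by a factor exponential in $d$.

Suppose next that $k\ge2d/3$, and let $\mu=(2d-k)/k\le2$. By~\eqref{eq:upper1}, we have $|B^{(d)}_{k+2j}|\le\mu^j\Phi(\mu)$ and $2^d=n(d,d)\le\mu^{(d-k)/2}\Phi(\mu)$. So every term of $Q$ is $O(\Phi(\mu))$, and $Q$ is within a polynomial factor of $|B_k^{(d)}|$ by Corollary~\ref{cor:ball}. In this range Theorem~\ref{thm:CWXY} already has the correct exponent, and we claim no improvement.

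\section{Concluding remarks}\label{sec:conclusion}

We have not tried to optimize the exponent $1/96$ in Theorem~\ref{thm:main}, and our construction overtakes the earlier ones only when $d$ is very large. It would be interesting to find the order of magnitude of $d^2+1-n(2,d)$, as well as the first $d$ for which $n(2,d)>b(d)$.

For $0<\alpha\le1$, inequality~\eqref{eq:product} implies that $\rho(\alpha)=\lim_{d\to\infty}\frac1d\log_2n(\lfloor\alpha d\rfloor,d)$ exists and is concave in $\alpha$. Theorem~\ref{thm:main} and Corollary~\ref{cor:ball} show that
\[
\rho(\alpha)=\alpha\log_2\frac{2e}\alpha+O(\alpha^{97/96})\quad\text{as }\alpha\to0,\qquad\rho(\alpha)=H(\alpha/2)\quad\text{for }\alpha\ge2-\sqrt2.
\]
The exact value of $\rho(\alpha)$ for $0<\alpha<2-\sqrt2\approx0.586$ remains open. The second formula does not extend to $\alpha=0.46$. If it did, the concave function $\rho$ would lie below the tangent to $H(\alpha/2)$ at that point, which would give $\rho(2/7)<0.627$. However, the bound $n(2,7)\ge21$ from~\cite{AGKP} gives $\rho(2/7)>0.627$. Thus the density from which Hamming balls have the optimal exponent lies between $0.46$ and $2-\sqrt2$.

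\end{document}
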